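\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,bm,amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\Om}{\varOmega}
\newcommand{\sg}{\widehat\nabla}
\newcommand{\I}{\mathbf I}
\newcommand{\bS}{\mathbf S}
\newcommand{\bF}{\mathbf F}
\newcommand{\bW}{\mathbf W}
\newcommand{\g}{\mathbf g}
\newcommand{\s}{\mathbf s}
\newcommand{\m}{\mathbf m}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\z}{\bm z}
\newcommand{\ba}{\bm a}
\newcommand{\bb}{\bm b}
\newcommand{\bn}{\bm n}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\ze}{\bm\zeta}
\newcommand{\bs}{\bm\sigma}
\newcommand{\bt}{\bm\tau}
\newcommand{\be}{\bm\eta}
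\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}\sf
{\Large Convergent expansion and attainable source terms for a Mogi-type model}\\[.2cm]
{\Large with a magma chamber of arbitrary shape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.4cm

\begin{quote}\footnotesize
{\sf Abstract.} We study the surface displacement produced by a pressurized cavity in a homogeneous, isotropic, elastic half-space. For a Lipschitz cavity, Aspri, Beretta and Mascia found its principal term as the ratio $\e$ of radius to depth tends to zero. We show that the displacement is the sum of a convergent power series in $\e$, for every measurable shape and with constants independent of the shape. We characterize the largest radius of convergence common to all shapes and prove that it lies strictly between $0.48$ and $1$. Thus the series may diverge although the cavity is buried. After a universal change of variable, it converges for all $\e<1$.

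We also obtain the best constant in the first remainder, justify McTigue's formula, and determine exactly which principal terms occur. The optimality statements follow from a density theorem for smooth cavities diffeomorphic to a ball.
\end{quote}

\section{Introduction}
A magma chamber is usually known only through its effects at the surface, among them the deformation of the ground. The standard model represents the chamber as a cavity under uniform pressure $p$ in an elastic half-space. Mogi \cite{Mogi} gave the leading term of the displacement for a small sphere, McTigue \cite{McT} computed the next one, and Davis \cite{Davis} treated ellipsoids. A series method for a sphere of finite size is given in \cite{ZDJ}.

A rigorous result for general shapes is due to Aspri, Beretta and Mascia \cite{ABM}. For a cavity $C_\e=\z+\e\Om$, with $\Om$ a fixed Lipschitz domain, they proved that at a surface point $\y$
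\begin{equation}\label{abm}
u^k_\e(\y)=\e^3|\Om|\,p\,\sg\bm N^{(k)}(\z,\y):\mathbb M\I+O(\e^4),\qquad
\mathbb M\I=\I+\frac1{|\Om|}\int_{\partial\Om}\CC(\bm w\otimes\bn).
\end{equation}
Here $\bm N^{(k)}$ is the $k$-th column of the Neumann function of the half-space, $\CC$ is the elasticity tensor, and $\bm w$ is the decaying solution of the Lam\'e system outside $\Om$ with traction $-\bn$. Both the remainder and the range of $\e$ depend on $\Om$ in an unspecified way. This matters in applications, where the shape is unknown.

We take $\z=-\bm e_3$ and let $\Om$ be any measurable subset of the unit ball, so that the cavity is buried for $0<\e<1$. We replace \eqref{abm} by the identity
\begin{equation}\label{series}
\bu_\e(\y)=p\sum_{n\ge3}\e^n\,\bm U_n(\y),
\end{equation}
and prove the following.

{\bf i.} The series converges for $\e<\rho_*$, where $\rho_*$ depends only on the Poisson ratio. All remainders are bounded independently of $\Om$ (Theorem \ref{th:exp}).

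{\bf ii.} The radius $\rho_*$ is optimal, even among smooth cavities diffeomorphic to a ball (Theorem \ref{th:opt}), and $0.48<\rho_*<1$. So the natural conjecture that \eqref{series} always converges for $\e<1$ is false. It becomes true after a change of the variable $\e$ which depends neither on the shape nor on the material.

{\bf iii.} As $\Om$ ranges over the smooth cavities diffeomorphic to a ball, the values of $\mathbb M\I$ are exactly
\begin{equation}\label{range}
\{m_0\I\}\cup\{\mathbf A=\mathbf A^T:\ \tr\mathbf A>3m_0\},\qquad m_0:=\frac{3(\lambda+2\mu)}{4\mu}
\end{equation}
(Theorem \ref{th:range}). Ellipsoids produce only a limited range of eigenvalue ratios \cite{Davis,MIK}. For general cavities, the sign of the trace is the only restriction on these ratios.

We also find the best shape-independent constant in the remainder of \eqref{abm}, and we obtain McTigue's formula with error $O(\e^8)$. The number $\rho_*$ is characterized by a spectral condition in which no shape appears, but we do not have it in closed form. We do not decide whether the series for the sphere itself converges up to $\e=1$.

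For a fixed small inclusion in a bounded body, asymptotic expansions to all orders were obtained by Ammari, Kang, Nakamura and Tanuma \cite{AKNT}. Analyticity near $\e=0$, for a fixed smooth hole, was proved by Dalla Riva and Lanza de Cristoforis \cite{DL}. These works use layer potentials, whose bounds depend on the boundary. We use orthogonal projections instead, as in Luke's treatment of the method of reflections \cite{Luke}, and a cavity enters only through a projection $P_\Om$ in the space of stress fields.

The optimality statements rest on Theorem \ref{th:dens}: every orthogonal projection below $P_G$, with $G$ connected, is a limit of projections $P_\Om$ with $\Om\subset G$. The closest results belong to the theory of composites. Milton and Cherkaev \cite{MC} realized all elasticity tensors, and Camar-Eddine and Seppecher \cite{CS} all objective quadratic energies, including nonlocal ones, when arbitrarily stiff materials are allowed. For one given solid mixed with void, Milton and Camar-Eddine \cite{MCE} determined the pairs of average stress and strain, and \eqref{range} is an exact, single-cavity counterpart of their result. Bogdan \cite[Theorem 18]{Bog} has recently characterized the effective tensors of periodic solid--void mixtures. Theorem \ref{th:dens} concerns one given solid and includes nonlocal responses. Its local step imitates sliding interfaces by finely slotted layers, an idea found in \cite{Sig,Chen}. None of these results is used in the proof.

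Section 2 formulates the model for an arbitrary cavity, and Section 3 gives a representation formula. The expansion and McTigue's formula are derived in Section 4. Section 5 contains the density theorem and Section 6 its consequences. Two auxiliary lemmas are proved in the Appendix.

\subsection*{Notations}
{\small We keep the notation of \cite{ABM} for vectors and tensors. In particular, $\sg$ is the symmetric gradient, $\R^3_-=\{x_3<0\}$, and $\R^2$ is its boundary. The symmetric part of $\ba\otimes\bb$ is $\ba\odot\bb$. We write $B$ for the open unit ball and $A=\{x_3>0\}$ for the air. The space $L^2(E)$ consists of the square integrable symmetric matrix fields that vanish outside $E$, and $\dot H^1=\{\bv\in L^6:\nabla\bv\in L^2\}$. A \emph{regular cavity} is the interior of a smoothly embedded closed ball. Projections are always real and orthogonal, and $Q_V$ is the projection onto the subspace $V$.}

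\section{The mathematical model for an arbitrary cavity}
Let $\CC\mathbf E=\lambda(\tr\mathbf E)\I+2\mu\widehat{\mathbf E}$, with $\mu>0$ and $3\lambda+2\mu>0$, and let $\nu=\lambda/(2\lambda+2\mu)$. After a translation and a choice of units,
\[
C_\e=\z+\e\Om,\qquad \z=-\bm e_3,\qquad \Om\subset B,\qquad 0<\e<1 .
\]
If $\Om$ is Lipschitz with connected exterior, the displacement is the unique solution in $\dot H^1$ of
\begin{equation}\label{bvp}
\dv(\CC\sg\bu)=\bm0\ \text{ in }\R^3_-\setminus\overline{C_\e},\qquad
(\CC\sg\bu)\bn=p\,\bn\ \text{ on }\partial C_\e,\qquad
(\CC\sg\bu)\bm e_3=\bm0\ \text{ on }\R^2,
\end{equation}
see \cite{ABM,ABR}. With this sign convention, inflation corresponds to $p<0$.

To dispense with the normal $\bn$, we work with the stress. We give $L^2(\R^3)$ the energy product, with norm $\|\cdot\|$, and introduce the subspace of equilibrated fields:
\[
\la\bs,\bt\ra=\int_{\R^3}\CC^{-1}\bs:\bt,\qquad
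\Sigma=\{\bs\in L^2(\R^3):\dv\bs=\bm0\text{ in }\R^3\}.
\]

\begin{definition}\label{def}
For a measurable set $\Om\subset B$, the stress $\bs_\e$ is the element of least norm among those in $\Sigma$ that equal $p\I$ on $C_\e$ and vanish on $A$.
\end{definition}

This agrees with \eqref{bvp} in the Lipschitz case. Indeed, extend $\CC\sg\bu$ by $p\I$ in $C_\e$ and by zero in $A$. The resulting field belongs to $\Sigma$ by the weak form of \eqref{bvp}. Since $\bu$ has an extension in $\dot H^1(\R^3)$, this field is orthogonal to every element of $\Sigma$ that vanishes on $C_\e\cup A$. Hence its norm is minimal.

\section{Representation by projections and well-posedness}

\subsection{Preliminaries}
We use Korn's inequality $\|\nabla\bv\|_{L^2}\le c\|\sg\bv\|_{L^2}$ for $\bv\in\dot H^1$ in the whole space, in a half-space and in exterior Lipschitz domains \cite{KO}. In a bounded Lipschitz domain it holds modulo rigid motions, and every distribution $\bv$ with $\sg\bv\in L^2$ belongs to $H^1$. In particular, $\Sigma^\perp=\{\CC\sg\bv:\bv\in\dot H^1(\R^3)\}$.

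Let $\Pi=Q_\Sigma$. For a measurable set $E$, put
\[
X(E)=\overline{\Pi L^2(E)},\qquad P_E=Q_{X(E)}.
\]
The orthogonal complement of $X(E)$ in $\Sigma$ consists of the fields that vanish on $E$. We shall use three properties.
\begin{itemize}
\item[(P1)] For $\bs\in\Sigma$, the field $P_E\bs$ is the element of least norm in $\Sigma$ that equals $\bs$ on $E$.
\item[(P2)] $X(E\cup E')=\overline{X(E)+X(E')}$. If $E_n$ increases to $E$ up to a null set, then $P_{E_n}\to P_E$ strongly.
\item[(P3)] If $E$ is bounded, open and Lipschitz, with connected exterior, then $X(E)=\Pi L^2(E)$. This space consists of the $\bs\in\Sigma$ that equal $\CC\sg\bv$ outside $E$ for some $\bv\in\dot H^1$.
\end{itemize}
The first two are immediate. In (P3), the description of $\Pi L^2(E)$ follows by extending $\bv$ to $\R^3$, and this space is closed by Korn's inequality.

\begin{lemma}\label{ext}
Let $D\subset D'$ be concentric balls with ratio of radii $\theta>1$. Every $\bS\in L^2(D)$ with $\dv\bS=\bm0$ in $D$ has an extension in $\Sigma\cap L^2(D')$ of norm at most $c(\theta)\|\bS\|$.
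\end{lemma}

\begin{proof}
The functional $\ell(\bv)=-\int_D\bS:\sg\bv$ on $H^1(D')$ depends only on the trace of $\bv$ on $\partial D$, and it vanishes on rigid motions. By Korn's inequality there is $\bm w\in H^1(D'\setminus\overline D)$ with $\int_{D'\setminus D}\CC\sg\bm w:\sg\bv=\ell(\bv)$ for all $\bv$. Extend $\bS$ by $\CC\sg\bm w$. The constant is invariant under dilations.
\end{proof}

By (P1) and this lemma, $P_E\bS$ makes sense for any square integrable field $\bS$ that is divergence-free in a ball containing $E$. We identify such a field on $B$ with the element $P_B\bS$ of
\[
X:=X(B).
\]
The norm of $X$ is equivalent to the $L^2$ norm on $B$. In particular, constant symmetric matrices are elements of $X$.

Let $\mathbf N=\mathbf\Gamma+\mathbf R$ be Mindlin's Neumann function, split as in \cite{ABM} into the Kelvin matrix and a regular part, with $\dv(\CC\sg\mathbf N(\cdot,\y))=\delta_{\y}\I$. Let $\be\in L^2$ have compact support in $\R^3_-$. Then $(1-P_A)\Pi\be$ is the projection of $\be$ onto the equilibrated fields that vanish in the air. Therefore
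\begin{equation}\label{green}
(1-P_A)\Pi\be=\be+\CC\sg\bu\ \text{ in }\R^3_-,\qquad
u^k(\y)=\int\be(\x):\sg_{\x}\bm N^{(k)}(\x,\y)\,d\x .
\end{equation}
The same formula with $\mathbf\Gamma$ in place of $\mathbf N$ gives $\Pi\be$. By subtraction, summing over repeated indices,
\begin{equation}\label{kernel}
\la P_A\Pi\be,\Pi\be\ra=-\iint\eta_{ij}(\x)\,\partial_{x_j}\partial_{y_l}R_{ik}(\x,\y)\,\eta_{kl}(\y)\,d\x\,d\y .
\end{equation}

\subsection{Representation formula}
In the variable $\ze=(\x-\z)/\e$ the air becomes $A_\e=\{\zeta_3>1/\e\}$. We define an operator on $X$ for $0<\e\le1$, and an element of $X$ for $0<\e<1$, by
\[
K_\e=P_BP_{A_\e}P_B,\qquad
\g_\e(\ze)=\g^{k,\y}_\e(\ze)=\CC\,\sg_{\x}\bm N^{(k)}(\z+\e\ze,\y)\quad(\y\in\R^2).
\]
For a projection $P$ in $X$, set
\[
F_P(\e)=\la(1-PK_\e P)^{-1}P\I,\g_\e\ra .
\]

\begin{theorem}\label{th:rep}
Let $0<\e<1$. Then $\|K_\e\|<1$. For every measurable $\Om\subset B$ the stress $\bs_\e$ exists and is unique. In $\R^3_-\setminus(\z+\e\overline B)$ it equals $\CC\sg\bu_\e$ for a unique $\bu_\e\in\dot H^1$, and
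\begin{equation}\label{rep}
u^k_\e(\y)=p\,\e^3F_{P_\Om}(\e),\qquad \y\in\R^2 .
\end{equation}
\end{theorem}

\begin{proof}
Given $\bt\in X$, Lemma \ref{ext} provides $\tilde\bt\in\Sigma$ that equals $\bt$ in $B$ and vanishes in $A_\e$. Then
\[
\|\bt\|^2=\la\bt,\tilde\bt\ra=\la(1-P_{A_\e})\bt,\tilde\bt\ra\le c\,\|(1-P_{A_\e})\bt\|\,\|\bt\|,
\]
so that $0\le K_\e\le1-c^{-2}$.

Now let $P=P_\Om$, $\bt=(1-PK_\e P)^{-1}P\I\in X(\Om)$ and $\bs=(1-P_{A_\e})\bt$. The field $\bs$ vanishes on $A_\e$. It equals $\I$ on $\Om$, because $P\bs=P\I$, and it lies in $X(\Om\cup A_\e)$. By (P1), $\bs_\e(\z+\e\ze)=p\,\bs(\ze)$. By (P3), $\bt=\Pi\be$ with $\be\in L^2(B)$. Applying \eqref{green} to $p\,\be((\x-\z)/\e)$, we obtain $\bu_\e$ and
$u_\e^k(\y)=p\e^3\la\be,\g_\e\ra=p\e^3\la\bt,\g_\e\ra$.
The displacement is unique because no nonzero rigid motion is in $L^6$.
\end{proof}

\section{Derivation of the convergent expansion}
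We complexify $X$ and extend $\la\cdot,\cdot\ra$ \emph{bilinearly}, so that $\|\bt\|^2=\la\bt,\bar\bt\ra$. Lemma \ref{dil} below shows that
\[
K_\e=\sum_{n\ge3}\e^nK^{(n)},\qquad \g_\e=\sum_{m\ge0}\e^m\g^{(m)}
\]
extend holomorphically to the disc $|\e|<1$. The coefficients come from the Taylor expansion of Mindlin's function and do not involve $\Om$. With $P=P_\Om$, define
\begin{equation}\label{coef}
U_n^k(\y)=\sum\la PK^{(n_1)}P\cdots K^{(n_j)}P\I,\g^{(m)}\ra ,
\end{equation}
where the sum is over $j\ge0$, $n_i\ge3$ and $m\ge0$ with $n_1+\dots+n_j+m=n-3$.

We call a point $\e$ of the unit disc \emph{resonant} if there is a complex $\bt\ne\bm 0$ such that
\begin{equation}\label{res}
\la\bt-K_\e\bt,\bt\ra=\la\bt-K_\e\bt,\bar\bt\ra=0,
\end{equation}
and we put
\[
\rho_*=\inf\{|\e|:\e\text{ is resonant}\}.
\]
This number depends only on $\nu$. Finally, we introduce the plane domain
\[
\mathcal D=\bigl\{|\e|<1:\ 21\,|\e|^3|1-\e^2|^2<4(1-|\e|^3)(1-|\e|^7)\bigr\}.
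\]
It is star-shaped and contains $(-1,1)$, again by Lemma \ref{dil}. Let $w$ be the conformal map of $\mathcal D$ onto the unit disc with $w(0)=0$ and $w'(0)>0$.

\begin{theorem}[convergent expansion]\label{th:exp}
We have $0.48<\rho_*<1$, and the following statements hold.
\begin{itemize}
\item[(a)] For each $r<\rho_*$ there is $c=c(r,\lambda,\mu)$ such that, for all measurable $\Om\subset B$, $0<\e\le r$, $\y\in\R^2$ and $m\ge3$,
\[
\Bigl|\bu_\e(\y)-p\sum_{n=3}^{m-1}\e^n\bm U_n(\y)\Bigr|
\le\frac{c\,|p|\,\|P_\Om\I\|}{|\y-\z|^2}\Bigl(\frac\e r\Bigr)^m ,
\]
where $\|P_\Om\I\|\le\|P_B\I\|$.
\item[(b)] The series \eqref{series}, rearranged in powers of $w(\e)$, converges to $\bu_\e(\y)$ for every $0<\e<1$, uniformly in $\Om$ and $\y$.
\item[(c)] If $\Om$ is Lipschitz with connected exterior, then $p\e^3\bm U_3$ is the principal term in \eqref{abm}.
\end{itemize}
\end{theorem}

The proof requires two lemmas. Let $Y\subset X$ be the closed subspace of fields that have the form $\CC\sg\bv$ in $B$. Its complement $X\ominus Y$ contains $\Sigma\cap L^2(B)$, so it has infinite dimension.

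\begin{lemma}\label{dil}
The maps $K_\e$ and $\g_\e$ extend holomorphically to $|\e|<1$, and $\|\g_\e\|\le c(r)|\y-\z|^{-2}$ for $|\e|\le r<1$. The operator $K_\e$ is compact, symmetric and $O(\e^3)$, and it vanishes on $X\ominus Y$. Moreover $\|K_\e\|<1$ in $\mathcal D$. The domain $\mathcal D$ is star-shaped and contains $(-1,1)$ and $\{|\e|\le0.48\}$.
\end{lemma}

\begin{proof}
For $0<\e<1$ the dilation $J_\e\bs=\e^{3/2}\bs(\e\,\cdot)$ is unitary in $\Sigma$. It satisfies $P_{A_\e}=J_\e P_{A_1}J_\e^T$ and, by (P1), $P_BJ_\e=P_BJ_\e P_B$. If $\be\in L^2(A_1)$, then $P_B\Pi\be\in Y$, so the range of $K_1$ lies in $Y$. Hence
\begin{equation}\label{fact}
K_\e=\e^3\,T_\e K_1T_\e^T,\qquad \|K_1\|\le1,\qquad \e^{3/2}\|T_\e\|\le1,
\end{equation}
where $T_\e\bS=\bS(\e\,\cdot)$ for $\bS\in Y$ and $T_\e=0$ on $X\ominus Y$.

Let $\phi$ run through the homogeneous harmonic polynomials given by a real orthonormal basis of spherical harmonics, and let $l$ be the degree of $\phi$. Kelvin's solutions of the Lam\'e system are
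\[
\nabla\phi,\qquad \ze\times\nabla\phi,\qquad |\ze|^2\nabla\phi-c_l\,\phi\,\ze,
\qquad c_l=\frac{(4l+2)\mu+2l(\lambda+\mu)}{2\mu+(l+3)(\lambda+\mu)}>0 .
\]
Their traces span the vector spherical harmonics, so their stresses span a dense subspace of $Y$. These stresses, when nonzero, are homogeneous of degrees $l-2$, $l-1$ and $l$. The product of $X$ is invariant under $O(3)$. By Schur's lemma, stresses belonging to different $\phi$ are orthogonal, and the second family is orthogonal to the other two.

Thus $Y$ is an orthogonal sum of blocks. Each block is spanned either by one homogeneous field of degree $n\ge0$, or by two of degrees $n$ and $n+2$. On a block of the first kind $T_\e=\e^n$. On a block of the second kind, in an orthonormal basis,
\[
T_\e=\begin{pmatrix}\e^n&\kappa\,\e^n(\e^2-1)\\0&\e^{n+2}\end{pmatrix}
\]
for some real $\kappa$. A triangular matrix with diagonal entries $\alpha,\beta$ of modulus less than $1$ and off-diagonal entry $\gamma$ has norm at most $1$ if and only if $|\gamma|^2\le(1-|\alpha|^2)(1-|\beta|^2)$. The same holds with strict inequalities. We apply this to $\e^{3/2}T_\e$ and let $\e\uparrow1$ in \eqref{fact}, obtaining
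\[
\kappa^2\le(n+\tfrac32)(n+\tfrac72).
\]
Only finitely many blocks correspond to each $n$. So $T_\e$ is a power series with coefficients of finite rank, convergent in norm for $|\e|<1$, and \eqref{fact} extends $K_\e$. For $|\e|<\theta<1$ we have
\begin{equation}\label{semi}
K_\e=(\e/\theta)^3\,T_{\e/\theta}K_\theta T_{\e/\theta}^T,\qquad \g_\e=T_{\e/\theta}\,\g_\theta ,
\end{equation}
where the second formula extends $\g_\e$. The bound on $\g_\e$ follows from $|\nabla_{\x}\mathbf N(\x,\y)|\le c|\x-\y|^{-2}$.

Write $\e=e^{-t+i\vartheta}$ with $t>0$. By the matrix criterion, $|\e|^{3/2}T_\e$ has norm less than $1$ on a block of the second kind provided that
\[
\sinh^2t+\sin^2\vartheta<\frac{\sinh((n+\frac32)t)}{n+\frac32}\cdot\frac{\sinh((n+\frac72)t)}{n+\frac72}.
\]
The right-hand side increases with $n$, and for $n=0$ this is the inequality defining $\mathcal D$. The norms of the blocks tend to zero, so $\|K_\e\|<1$ in $\mathcal D$. For $n=0$ the inequality can also be written as
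\[
21\sin^2\vartheta<4\sinh^2(5t/2)-25\sinh^2t .
\]
Here the right-hand side is positive and increasing in $t$, as its Taylor series shows. So $\mathcal D$ is star-shaped and contains $(-1,1)$. Finally, for $r=0.48$ we have $21r^3(1+r^2)^2<3.52<4(1-r^3)(1-r^7)$.
\end{proof}

\begin{lemma}\label{exres}
The unit disc contains a resonant point.
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(B)$ with integral $1$. We place two small copies of it at opposite ends of a horizontal diameter:
\[
\varphi_\delta(\ze)=\delta^{-3/2}\sum_\pm\varphi\Bigl(\frac{\ze\pm(1-\delta)\bm e_1}\delta\Bigr),\qquad
\bt_\delta=\Pi(\varphi_\delta\,\bm e_3\otimes\bm e_3)\in X .
\]
By scaling, $\|\bt_\delta\|^2\to2\|\Pi(\varphi\,\bm e_3\otimes\bm e_3)\|^2$ as $\delta\to0$. The limit is positive, because a compactly supported element of $\Sigma^\perp$ has integral zero.

Put $f=|\x-(y_1,y_2,-y_3)|^{-1}$ and $q=x_3+y_3$. Mindlin's formula \cite[Appendix]{ABM} reads
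\[
16\pi\mu(1-\nu)R_{33}=-(5-12\nu+8\nu^2)f-(3-4\nu)q^2f^3+2x_3y_3(f^3-3q^2f^5).
\]
So $H=-\partial_{x_3}\partial_{y_3}R_{33}$ is a nonzero multiple of $x_3y_3q^4f^9$, plus polynomial multiples of $f^3,f^5,f^7$. By \eqref{kernel},
\begin{equation}\label{KH}
\la K_\e\bt_\delta,\bt_\delta\ra=\e^3\iint\varphi_\delta(\ze)\varphi_\delta(\ze')\,H(\z+\e\ze,\z+\e\ze')\,d\ze\,d\ze' .
\end{equation}
At these arguments
\[
f=(2-\e\omega)^{-1/2}(2-\e\bar\omega)^{-1/2},\qquad
\omega=\zeta_3+\zeta_3'+i\,|(\zeta_1-\zeta_1',\zeta_2-\zeta_2')| .
\]
Since $|\omega|\le2$, identity \eqref{KH} holds for all complex $|\e|<1$, with principal square roots.

Let $\e=i(1-\delta^{2/3}\xi)$, with $\xi$ in a compact subset of $\{\operatorname{Re}\xi>0\}$. Then $|\e|<1$ for small $\delta$. If $\ze$ and $\ze'$ lie in the same copy, then $\omega=O(\delta)$ and $H$ is bounded. If they lie in different copies, then $\omega=2i+O(\delta)$, so that
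\[
2-\e\omega\to4,\qquad 2-\e\bar\omega=2\delta^{2/3}\xi+O(\delta),\qquad \delta^3f^9\to(8\xi)^{-9/2}.
\]
Each copy has integral $\delta^{3/2}$, and $x_3,y_3\to-1$. Hence $\la K_\e\bt_\delta,\bt_\delta\ra/\|\bt_\delta\|^2\to c\,\xi^{-9/2}$ locally uniformly, with $c\ne0$. The limit takes the value $1$ in the right half-plane. By Hurwitz's theorem, so does the quotient for small $\delta$. As $\bt_\delta$ is real, this is \eqref{res}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:exp}]
At a resonant point $\|K_\e\|\ge1$. So the two lemmas give $0.48<\rho_*<1$.

(a) Fix $r<r'<\rho_*$. We claim that $(1-PK_\e P)^{-1}$ exists and is bounded uniformly over all projections $P$ and all $|\e|\le r'$. If not, the Fredholm alternative gives projections $P_n$, points $\e_n\to\e$ with $|\e_n|\le r'$, and complex unit vectors $\bt_n=P_n\bt_n$ such that $\bt_n-P_nK_{\e_n}\bt_n\to\bm0$. Both expressions in \eqref{res} tend to zero along this sequence.

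Let $\mathsf G(\bt)$ be the Gram matrix of $(\operatorname{Re}\bt,\operatorname{Im}\bt)$. It determines $\la\bt,\bt\ra$ and $\la\bt,\bar\bt\ra$. Along a subsequence, $Q_Y\bt_n\rightharpoonup\bt'$ and $\mathsf G(\bt_n)\to\mathsf G_\infty\ge\mathsf G(\bt')$. Choose a complex $\bt''\in X\ominus Y$ with $\mathsf G(\bt'')=\mathsf G_\infty-\mathsf G(\bt')$. Then $\bt=\bt'+\bt''$ is a unit vector with $\mathsf G(\bt)=\mathsf G_\infty$. Since $K_\e=Q_YK_\e Q_Y$ is compact, $\bt$ satisfies \eqref{res}. This contradicts $|\e|<\rho_*$ and proves the claim.

It follows that $F_P$ is holomorphic and bounded by $c\|P\I\|\,|\y-\z|^{-2}$ for $|\e|\le r'$. The Neumann series shows that the Taylor coefficients of $\e^3F_P$ are given by \eqref{coef}. Now (a) follows from \eqref{rep} and Cauchy's estimates.

(b) By Lemma \ref{dil}, $F_P$ is holomorphic in $\mathcal D$ and bounded on compact subsets, uniformly in $P$ and $\y$. Expand $\e^3F_P(\e)$ in the unit disc of the variable $w$.

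(c) For a bounded measurable set $\Om$, define the symmetric matrix $\m(\Om)$ by
\begin{equation}\label{moment}
\m(\Om):\mathbf E=\la P_\Om\I,P_\Om\CC\mathbf E\ra\qquad\text{for all constant symmetric }\mathbf E .
\end{equation}
Then $U_3^k=\sg\bm N^{(k)}(\z,\y):\m(\Om)$. In the Lipschitz case, (P3) shows that $P_\Om\I=-\CC\sg\bm w$ outside $\Om$, with $\bm w$ as in \eqref{abm}. Integration by parts in the exterior gives $\m(\Om):\mathbf E=|\Om|\tr\mathbf E+\int_{\partial\Om}\bm w\cdot(\CC\mathbf E)\bn$. This says that $\m(\Om)=|\Om|\,\mathbb M\I$.
\end{proof}

\subsection{The McTigue model}
Let $\Om=B$, so that $P=1$. The field $\I$ spans the block with $l=0$, hence $T_\e^T\I=\I$. Homogeneous fields whose degrees have different parity are orthogonal. From \eqref{fact} we get
\[
F_1(\e)=\la\I,\g^{(0)}\ra+\e^3\la\bS_0,\g^{(0)}\ra+O(\e^5),
\]
where $\bS_0$ is the value of $K_1\I$ at the centre of the ball.

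For $\e=1$, the field $P_B\I$ is, outside the ball, the stress of $(4\mu)^{-1}\nabla|\x-\z|^{-1}$. Its traction on $\R^2$ is cancelled by the image displacement of Mindlin and Cheng \cite{MiCh},
\[
\frac1{4\mu}\bigl\{(3-4\nu)\nabla h+2\nabla(x_3\partial_3h)-8(1-\nu)\,\partial_3h\,\bm e_3\bigr\},\qquad h=|\x-\bm e_3|^{-1}.
\]
The strain of this displacement at $\z$ is $(4\mu)^{-1}\operatorname{diag}(\nu/2,\nu/2,\nu-1)$, and its stress there is $-\bS_0$. Hence
\[
\bS_0=\frac{1+\nu}6\,\I+\frac{2-\nu}4\Bigl(\bm e_3\otimes\bm e_3-\frac13\I\Bigr).
\]
Let $\bS$ be constant, with spherical part $\bS^s$ and deviatoric part $\bS^d$. By Eshelby's solution for the sphere \cite{Esh}, $\Pi(1_B\bS)=\bS^s/m_0+\bS^d/m_1$ in $B$, where $m_1=15(1-\nu)/(7-5\nu)$. Therefore
\[
\la\bS,\g^{(0)}\ra=\frac{4\pi}3\,(m_0\bS^s+m_1\bS^d):\sg\bm N^{(k)}(\z,\y).
\]
The derivatives needed here are computed in \cite[Section 4.1]{ABM}:
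\begin{equation}\label{trN}
\tr\sg\bm N^{(k)}=\frac{1-2\nu}{2\pi\mu}\,\frac{x_k-y_k}{|\x-\y|^3},\qquad
\partial_{x_3}N_{3k}=\frac1{4\pi\mu}\,\frac{x_k-y_k}{|\x-\y|^3}\Bigl(\frac{3x_3^2}{|\x-\y|^2}-2\nu\Bigr).
\end{equation}
Substitution gives the formula of \cite{McT}, with a bound on its error:
\[
\bu_\e(\y)=\frac{(1-\nu)p\,\e^3}{\mu}\,\frac{\z-\y}{|\z-\y|^3}
\Bigl\{1+\frac{\e^3}{7-5\nu}\Bigl(\frac{15(2-\nu)}{4|\z-\y|^2}-\frac{1+\nu}2\Bigr)\Bigr\}
+O\Bigl(\frac{|p|\,\e^8}{|\z-\y|^2}\Bigr).
\]

\section{Density of regular cavities}
The estimates of Section 4 use only the fact that $P_\Om$ is a projection. We now show that nothing is lost in this way.

\begin{theorem}[density]\label{th:dens}
Let $G\subset\R^3$ be bounded, open and connected, and let $V$ be any closed subspace of the real space $X(G)$. There are regular cavities $\Om_n\Subset G$ such that $|\Om_n|\to0$ and $P_{\Om_n}\to Q_V$ strongly.
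\end{theorem}

We call $V$ \emph{attainable in $G$} if the conclusion holds. Strong convergence of projections is metrizable, so attainability passes to strong limits. Moreover, it suffices to produce open subsets of $G$ in place of the $\Om_n$. Indeed, by Vitali's theorem and (P2), an open set can be replaced by a finite union of balls with disjoint closures, and these can be joined into one regular cavity by Lemma \ref{tubes}.

We first treat a constant stress, then subspaces of codimension one.

\begin{lemma}\label{local}
Let $D$ be a ball, $\bS$ an invertible symmetric matrix and $\delta>0$. There are an open set $E\subset D$ and a field $\bW\in L^2(D)$, divergence-free in $D$, such that $|E|<\delta$, $\|\bW\|<\delta$, $\bW=\bS$ on $E$, and
\[
\dist\bigl(\Pi(1_D\CC\bF),X(E)\bigr)\le\delta|\bF|\qquad\text{for all constant symmetric $\bF$ with }\bF:\bS=0 .
\]
\end{lemma}

\begin{proof}
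Consider the pairs of linearly independent vectors $\ba,\bb$ with $\ba\cdot\bS\bb=0$. If a symmetric matrix $\mathbf T$ is orthogonal to all the corresponding $\ba\odot\bb$, then $\mathbf T\bb$ is parallel to $\bS\bb$ for every $\bb$, so $\mathbf T$ is a multiple of $\bS$. Hence $\{\bF:\bF:\bS=0\}$ has a basis $\bF_j=\ba_j\odot\bb_j$, $j=1,\dots,5$, formed from such pairs.

\emph{One pair.} We can write $\bS=\bS'+\bS''$ with symmetric $\bS',\bS''$ such that $\bS'\ba=\bS''\bb=\bm0$. Indeed, such sums form a space of dimension $3+3-1=5$, contained in the hyperplane orthogonal to $\ba\odot\bb$. For $0<t<1$ let $\chi$ be the indicator of $[0,t]+\mathbb Z$. Let $\varrho$ be a smooth $1$-periodic function with mean $1$ that vanishes where $\chi$ does. For $\varphi\in C_c^\infty(D)$ put
\[
\bW=\chi(k\,\ba\cdot\x)\,\bS'+\chi(k'\bb\cdot\x)\,\bS'',\qquad
\be=\varphi\,\varrho(k\,\ba\cdot\x)\,\varrho(k'\bb\cdot\x)\,\CC(\ba\odot\bb).
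\]
The field $\bW$ is divergence-free, is bounded by $|\bS'|+|\bS''|$, and equals $\bS$ where $\be\ne\bm0$. In $D$ it vanishes outside a relatively closed set $L$, with $|L|\le3t|D|$ for large $k,k'$. If $h$ is a periodic primitive of $\varrho-1$, then
\[
\varphi\,\bigl(\varrho(k\,\ba\cdot\x)-1\bigr)\,\ba\odot\bb
=\sg\bigl(k^{-1}h(k\,\ba\cdot\x)\,\varphi\,\bb\bigr)-k^{-1}h(k\,\ba\cdot\x)\,\nabla\varphi\odot\bb .
\]
The operator $\Pi\CC$ annihilates the first term on the right, and the second is $O(1/k)$. We use this identity once more, with $\ba,\bb$ interchanged and with $\varphi\,\varrho(k\,\ba\cdot\x)$ in place of $\varphi$. Taking first $k$ and then $k'$ large, we make $\Pi\be$ as close as we wish to $\Pi(\varphi\,\CC(\ba\odot\bb))$.

\emph{Five pairs.} Fix $\gamma>0$ and construct $\bW_j,\be_j,L_j$ for $j=1,\dots,5$ in turn. At stage $j$, choose $t$ so small that every set $L$ with $|L|\le3t|D|$ satisfies $|L|<\gamma^2$ and $\|1_L\be_i\|<\gamma$ for all $i<j$. Choose $\varphi_j$ supported in $D\setminus\bigcup_{i<j}L_i$ with $\|\varphi_j-1_D\|_{L^2}<3\gamma$. Then choose $k,k'$ so that $|L_j|\le3t|D|$ and $\|\Pi(\be_j-\varphi_j\CC\bF_j)\|<\gamma$.

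The open set $E_j=\{\be_j\ne\bm0\}\setminus\bigcup_{i>j}L_i$ lies in $L_j$ and meets no other $L_i$. So $\bW=1_D\sum_j\bW_j$ equals $\bS$ on $E=\bigcup_jE_j$. Also $|E|<5\gamma^2$ and $\|\bW\|\le c\gamma$, and the element $\Pi(1_{E_j}\be_j)$ of $X(E)$ is within $c\gamma$ of $\Pi(1_D\CC\bF_j)$. Since $c$ does not depend on $\gamma$, the lemma follows.
\end{proof}

\begin{lemma}\label{hyper}
Let $G$ be as in Theorem \ref{th:dens}, and let $\s\in\Sigma$ with $P_G\s\ne\bm0$. Then $X(G)\cap\s^\perp$ is attainable in $G$.
\end{lemma}

\begin{proof}
The projection onto $X(G)\cap\s^\perp$ depends continuously on $P_G\s$. By Lemmas \ref{ext} and \ref{generic} we may therefore assume that $\s$ is a polynomial in a ball containing $\overline G$, and that the algebraic set
\[
\Lambda(\s)=\{\x:\ \det\s=0,\ \ \s\,\nabla\det\s=\bm0\}
\]
has dimension at most $1$. Then $G\setminus\Lambda(\s)$ is connected, and $G_0=G\cap\{\det\s\ne0\}$ has full measure in $G$. Let $\mathcal F$ be the space of continuous symmetric fields $\bF$, compactly supported in $G_0$, such that $\bF:\s=0$ at every point.

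\emph{Step 1: $\Pi\CC\mathcal F$ is dense in $X(G)\cap\s^\perp$.} The inclusion is clear. Let $\bs\in\Sigma$ be orthogonal to $\Pi\CC\mathcal F$. Then $\bs=\psi\s$ almost everywhere in $G$, where the scalar $\psi$ is locally square integrable in $G\setminus\Lambda(\s)$, because $\s\ne\bm0$ there. Taking the divergence gives $\s\nabla\psi=\bm0$, so $\psi$ is locally constant in $G_0$.

Near any other point of $G\setminus\Lambda(\s)$, the set $\{\det\s=0\}$ is a smooth surface whose normal satisfies $\s\bn\ne\bm0$. The traction $\psi\s\bn$ cannot jump across it, so neither can $\psi$. By connectedness $\psi$ is constant. Hence $P_G\bs$ is a multiple of $P_G\s$, as required.

\emph{Step 2: construction of the cavity.} Fix $\theta>1$ and $r>0$. Choose finitely many disjoint balls $D_i'\subset G_0$, with centres $\x_i$ and radii at most $r$, that cover $G$ up to measure $\theta-1$. Let $D_i$ be the concentric balls with radii divided by $\theta$. Apply Lemma \ref{local} to $D_i$ and $\s(\x_i)$, with tolerances whose sum is less than $r$. This gives $E_i$ and $\bW_i$, and we put $E=\bigcup_iE_i$, so that $|E|<r$.

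The field $\s-\s(\x_i)+\bW_i$ is divergence-free in $D_i$ and equals $\s$ on $E_i$. Extend it to $D_i'$ by Lemma \ref{ext}, and add the extensions, which have disjoint supports. By (P1),
\[
\|P_E\s\|\le c\,c(\theta)\,r ,
\]
with $c$ independent of $\theta$ and $r$. On the other hand, for $\bF\in\mathcal F$,
\[
\dist\bigl(\Pi\CC\bF,X(E)\bigr)\le c\,\Bigl\|\bF-\sum_i1_{D_i}\bF(\x_i)\Bigr\|_{L^2}+r\sup|\bF| .
\]
Let $\theta\to1$ and $r\to0$ in such a way that $c(\theta)r\to0$. Both right-hand sides tend to zero. By Step 1, $P_E$ tends strongly to the identity on $X(G)\cap\s^\perp$. It tends to zero on $P_G\s$, and it vanishes on $X(G)^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dens}]
Applying Lemma \ref{hyper} along an orthonormal sequence of $X(G)$, we see that $X(G)$ is attainable. Suppose that $V$ is attainable through regular cavities $\Om_n$, and let $\bm0\ne\s\in V$. Each $\Om_n$ is connected, and $P_{\Om_n}\s\to\s$. So for large $n$ we may apply Lemma \ref{hyper} \emph{with $\Om_n$ in place of $G$}. It shows that $X(\Om_n)\cap\s^\perp$ is attainable in $\Om_n$, hence in $G$. The projection onto this space is
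\[
P_{\Om_n}-\frac{\la\,\cdot\,,P_{\Om_n}\s\ra}{\|P_{\Om_n}\s\|^2}\,P_{\Om_n}\s ,
\]
and it converges strongly to the projection onto $V\cap\s^\perp$. By induction, all closed subspaces of finite codimension in $X(G)$ are attainable. Every closed subspace is the intersection of a decreasing sequence of these.
\end{proof}

\section{Optimality of the expansion and range of the principal term}

\begin{theorem}[optimality]\label{th:opt}
In {\rm(b)} and {\rm(c)} below, $\Om$ may range either over the regular cavities in $B$ or over all measurable subsets of $B$, and $k$ and $\y$ are arbitrary.
\begin{itemize}
\item[(a)] For every $\rho>\rho_*$ there are a regular cavity $\Om\Subset B$ and a point $\y\in\R^2$ for which $\sum_n\e^n\bm U_n(\y)$ has radius of convergence less than $\rho$.
\item[(b)] The best constant in the remainder of \eqref{abm} is
\[
\lim_{\e\to0}\,\e^{-4}\sup_\Om\bigl|u_\e^k(\y)-p\,\e^3U_3^k(\y)\bigr|=\tfrac12\,|p|\,\|\I\|\,\|\g^{(1)}\| ,
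\]
where the norms are those of $X$, and $\g^{(1)}\neq\bm0$.
\item[(c)] Let $0<\e<1$, $p\ne0$ and $[\bs,\bt]=\la(1-K_\e)^{-1}\bs,\bt\ra$. The supremum and the infimum of $u_\e^k(\y)/(p\e^3)$ over $\Om$ are
$\frac12\bigl([\I,\g_\e]\pm\sqrt{[\I,\I]\,[\g_\e,\g_\e]}\bigr)$.
\end{itemize}
\end{theorem}

\begin{proof}
By the analytic Fredholm theorem, each $F_P$ is meromorphic in the unit disc. If $P_n\to P$ strongly, then $P_nK_\e P_n\to PK_\e P$ in norm, locally uniformly in $\e$, because $K_\e$ is compact. Hence $F_{P_n}\to F_P$ uniformly on compact sets where $1-PK_\e P$ is invertible.

(a) We may assume $\rho<1$. It suffices to find $P$, $k$ and $\y$ such that $F_P$ has a pole in $|\e|<\rho$. Indeed, Theorem \ref{th:dens} then gives regular cavities with $F_{P_{\Om_n}}\to F_P$ uniformly on a small circle around the pole. By Cauchy's theorem, $F_{P_{\Om_n}}$ has a pole inside this circle for large $n$.

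Let $(\e_0,\bt)$ satisfy \eqref{res} with $|\e_0|<\rho$. Let $P$ project onto the span of $\operatorname{Re}\bt$ and $\operatorname{Im}\bt$. Write $\bt=\sum_ic_i\bt_i$ in a real basis of this span, with $c_1\ne0$. Then
\[
F_P(\e)=\sum_{i,j}\bigl(\mathsf H(\e)^{-1}\bigr)_{ij}\la\bt_i,\I\ra\la\bt_j,\g_\e\ra,\qquad
\mathsf H_{ij}(\e)=\la(1-K_\e)\bt_i,\bt_j\ra .
\]
The symmetric matrix $\mathsf H$ has order $1$ or $2$, it is invertible at $0$, and $\mathsf H(\e_0)$ annihilates $(c_i)$. If it has order $2$ and $\mathsf H(\e_0)=0$, we replace $\bt$ by $\bt_1$. So we may assume that the kernel is a line. The adjugate of $\mathsf H(\e_0)$ is then a nonzero multiple of $(c_ic_j)$, and $\e_0$ is a pole provided that
\begin{equation}\label{visible}
\la\bt,\g_{\e_0}\ra\ne0\qquad\text{and}\qquad\la\bt,\I\ra\ne0 .
\end{equation}

For $\be$ as in \eqref{green}, the field $P_A\Pi\be$ is, in $\R^3_-$, the stress of the finite-energy solution with surface traction $\bm t=(\Pi\be)\bm e_3=O(|\y|^{-3})$. This solution is $-\int_{\R^2}\mathbf N(\cdot,\y)\bm t(\y)\,d\y$. So, for $0<\theta<1$, the range of $K_\theta$ lies in the closed span of the $\g_\theta^{k,\y}$. By \eqref{semi}, the same is true at $\e_0$. Since $\la K_{\e_0}\bar\bt,\bt\ra=\|\bt\|^2\ne0$, the first condition in \eqref{visible} holds for some $k$ and $\y$.

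If the second condition fails, then all the $\bt_i$ are orthogonal to $\I$. Replace $\bt_1$ by $\bt_1+t\I$, with $t\ne0$ real and small. By Hurwitz's theorem the new matrix is singular at some $\e_t\to\e_0$. Its kernel is still a line, spanned by a vector $(c_i(t))\to(c_i)$. The corresponding field has product $t\,c_1(t)\|\I\|^2\ne0$ with $\I$, and the first condition persists by continuity.

(b) By Theorem \ref{th:exp}(a), the limit equals $|p|\sup_\Om|\la P_\Om\I,\g^{(1)}\ra|$. By parity $\la\I,\g^{(1)}\ra=0$. Hence, for every projection $P$,
\[
2|\la P\I,\g^{(1)}\ra|=|\la(2P-1)\I,\g^{(1)}\ra|\le\|\I\|\,\|\g^{(1)}\| .
\]
Equality holds when $P$ projects onto $\I/\|\I\|+\g^{(1)}/\|\g^{(1)}\|$, and this projection is a limit of projections $P_\Om$ by Theorem \ref{th:dens}. Here $\tr\g^{(1)}\not\equiv0$ by \eqref{trN}, since the Hessian of $|\x-\y|^{-1}$ is invertible.

(c) Give $X$ the product $\la(1-K_\e)\cdot,\cdot\ra$. Then $(1-PK_\e P)^{-1}P\I$ is the orthogonal projection of $\bt_B=(1-K_\e)^{-1}\I$ onto the range of $P$. As $P$ varies, it describes the sphere with diameter $[\bm0,\bt_B]$. The stated numbers are the extreme values of $\la\cdot,\g_\e\ra$ on this sphere, and Theorem \ref{th:dens} applies again.
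\end{proof}

\begin{theorem}[principal term]\label{th:range}
For every bounded measurable $\Om$ of positive measure, $\m(\Om)/|\Om|$ belongs to the set \eqref{range}. Conversely, every element of \eqref{range} equals $\mathbb M\I$ for some regular cavity.
\end{theorem}

\begin{proof}
The first assertion is a bound of Hashin--Shtrikman type (compare \cite{CK}), and we include its short proof. Let $\psi$ be the decaying solution of $(\lambda+2\mu)\Delta\psi=1_\Om$. The field
\[
\bt=m_0\Pi(1_\Om\I)=m_0(1_\Om\I-\CC\nabla^2\psi)\in X(\Om)
\]
has trace $3$ in $\Om$. So $\la P_\Om\I-\bt,\bt\ra=0$, and \eqref{moment} gives
\[
\tr\m(\Om)=(3\lambda+2\mu)\|P_\Om\I\|^2=3m_0|\Om|+(3\lambda+2\mu)\|P_\Om\I-\bt\|^2 .
\]
If the last term vanishes, then $\m(\Om)=m_0|\Om|\I$ by \eqref{moment}. This happens for a ball. It remains to attain a given $\mathbf A$ with $\tr\mathbf A>3m_0$.

\emph{Step 1: cavities of small volume.} Let $\mathbf T$ be symmetric with $\tr\mathbf T>0$, and let $P$ project onto $\Pi(1_B\mathbf T)$. Since $\la\Pi(1_B\mathbf T),\CC\mathbf E\ra=|B|\,\mathbf T:\mathbf E$, we have $\la P\I,\CC\mathbf E\ra=c\,\mathbf T:\mathbf E$ with $c>0$. We apply Theorem \ref{th:dens} and then a fixed dilation, using $\m(t\Om)=t^3\m(\Om)$. This gives regular cavities with $|\Om|\to0$ and $\m(\Om)\to\mathbf T$.

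\emph{Step 2: distant cavities.} Let $E$ be the union of finitely many sets $E_j$, contained in balls of fixed radius whose mutual distances tend to infinity. For $i\ne j$ the set $E_j$ lies in a half-space far from $E_i$. Hence $\|P_{E_i}P_{E_j}\|^2\le\|K_\e\|$ with $\e\to0$. For constant $\bS$ it follows that $P_E\bS=\sum_j\bt_j$, with $\bt_j\in X(E_j)$ and
\[
\bt_j+P_{E_j}\sum_{i\ne j}\bt_i=P_{E_j}\bS .
\]
Thus $\bt_j-P_{E_j}\bS\to\bm0$, and $\m(E)-\sum_j\m(E_j)\to\bm0$ uniformly in the $E_j$.

\emph{Step 3: exact attainment.} Write $\mathbf A-m_0\I=\sum_{j=1}^6\mathbf T_j$, where the $\mathbf T_j$ have positive trace and form a basis of the symmetric matrices. For $\delta>0$, Step 1 gives regular cavities $O_j$ with $|O_j|<\delta$ and $|\m(O_j)-\mathbf T_j|<\delta$. Let $O_0$ be a ball of volume $1$. For $\bm t\in[\frac12,\frac32]^6$ put
\[
E_{\bm t}=O_0\cup\bigcup_{j=1}^6\bigl(\x_j+t_j^{1/3}O_j\bigr).
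\]
If the seven pieces are far enough apart, Step 2 gives, uniformly in $\bm t$,
\begin{equation}\label{affine}
\m(E_{\bm t})/|E_{\bm t}|=\mathbf A+\sum_j(t_j-1)\mathbf T_j+O(\delta).
\end{equation}
Moreover $E_{\bm t}=\Phi_{\bm t}(E_{\bm 1})$, where $\bm 1=(1,\dots,1)$, for a smooth family of diffeomorphisms of $\R^3$ equal to the identity outside a compact set.

Let $\Om_n$ be regular cavities that join the components of $E_{\bm1}$ as in Lemma \ref{tubes}. That lemma applies equally to $\Phi_{\bm t}(\Om_n)$. So, for each constant $\bS$,
\[
\|P_{\Phi_{\bm t}(\Om_n)}\bS\|^2\downarrow\|P_{E_{\bm t}}\bS\|^2,\qquad |\Phi_{\bm t}(\Om_n)|\downarrow|E_{\bm t}| .
\]
All these quantities are continuous in $\bm t$. Indeed, by (P3) the projections are found by solving exterior traction problems, which become coercive problems with continuously varying coefficients when pulled back by $\Phi_{\bm t}$. By Dini's theorem the convergence is uniform. By polarization, for large $n$ the continuous map $\bm t\mapsto\m(\Phi_{\bm t}(\Om_n))/|\Phi_{\bm t}(\Om_n)|$ also satisfies \eqref{affine}. If $\delta$ is small, Brouwer's fixed point theorem shows that it takes the value $\mathbf A$.
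\end{proof}

\appendix
\section{Thin tubes and generic stress fields}

Let $E\Subset G$ be a finite union of regular cavities with disjoint closures, where $G$ is open and connected. Join the components in a tree by disjoint smooth arcs in $G$, which meet $\overline E$ only at their ends and do so transversally. Let $L$ be the union of $\overline E$ and the arcs. Thickening $L$ gives a decreasing sequence of regular cavities $\Om_n$ with $L\subset\Om_n\Subset G$ and $\bigcap_n\overline{\Om_n}=L$.

\begin{lemma}\label{tubes}
For any such sequence, $|\Om_n|\to|E|$ and $P_{\Om_n}\to P_E$ strongly.
\end{lemma}

\begin{proof}
The first claim is clear. For the second, we must show that every $\bt\in\bigcap_nX(\Om_n)$ lies in $X(E)$. By (P3), $\bt=\CC\sg\bv$ in $\R^3\setminus L$, with $\bv\in\dot H^1$ outside each $\Om_n$. Near a point of $\partial L$, straighten the arc and the surface $\partial E$. This shows that $\R^3\setminus L$ is locally a finite union of bounded Lipschitz domains. In each of them $\sg\bv\in L^2$, hence $\bv\in H^1$. So $\bv\in\dot H^1(\R^3\setminus L)$. Almost every line in a given direction misses the arcs, so they are removable for Sobolev functions. Thus $\bv\in\dot H^1(\R^3\setminus\overline E)$, and (P3) gives $\bt\in X(E)$.
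\end{proof}

\begin{lemma}\label{generic}
Every element of $\Sigma$ is a limit, in $L^2$ of any given ball, of divergence-free symmetric polynomial fields $\s$ with $\dim\Lambda(\s)\le1$.
\end{lemma}

\begin{proof}
Convolution with a Gaussian, followed by truncation of the Taylor series, gives approximation by divergence-free polynomials. Let $\mathcal P$ be the space of those of degree at most $d$, where $d\ge1$.

We claim that $\{\s\in\mathcal P:\bm0\in\Lambda(\s)\}$ has codimension at least $2$. The condition $\operatorname{rank}\s(\bm0)\le1$ has codimension $3$, and the condition $\operatorname{rank}\s(\bm0)=2$ has codimension $1$. In the second case, let $\bn$ span the kernel of $\s(\bm0)$. Then $\nabla\det\s(\bm0)$ is a nonzero multiple of $\nabla(\bn\cdot\s\bn)(\bm0)$. So, for fixed $\s(\bm0)$, the requirement $\bm0\in\Lambda(\s)$ is a linear condition on the first-order part of $\s$. It is not vacuous, since it fails for the divergence-free term $(\ba\cdot\x)\,\bn\otimes\bn$ with $\bm0\ne\ba\perp\bn$. This proves the claim.

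By translation invariance, the algebraic set $\{(\s,\x)\in\mathcal P\times\R^3:\x\in\Lambda(\s)\}$ has dimension at most $\dim\mathcal P+1$. Hence its fibre over almost every $\s$ has dimension at most $1$.
\end{proof}

\end{document}
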